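# Entropy Stable Summation-by-Parts Schemes and the Spectral Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flux differencing with summation-by-parts (SBP) operators yields entropy stable schemes of any order. Their convergence to smooth solutions has recently been established under mesh refinement. Here, the degree $p$ is increased on a fixed mesh, and it is proven that entropy stability does not imply convergence in this limit. For the one-dimensional Euler equations with the fluxes of Ismail and Roe, Chandrashekar, or Ranocha, both Fourier collocation and the discontinuous Galerkin spectral element method diverge for smooth solutions arbitrarily close to a gas at rest. No entropy stable interface flux prevents this. Divergence occurs for all entropy conservative fluxes outside a proper algebraic subset, and for all that preserve pressure equilibria. For the latter, the Fourier scheme diverges for generic smooth density waves. These results follow from a spectral criterion for general systems. Finally, damping the highest $p^\varepsilon$ modes is shown to restore spectral convergence for all smooth solutions.

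## 1 Introduction

Discrete derivative operators do not satisfy the product rule. For variable coefficients and for Burgers' equation, split forms compensate for this defect, so that SBP operators give conservative and stable schemes [1, 2]. Flux differencing with the entropy conservative fluxes of Tadmor [3] extends this idea to systems [4]. On Lobatto nodes, it results in the entropy stable spectral collocation or discontinuous Galerkin spectral element method [5, 6, 7].

The purpose of a stability estimate is convergence. For smooth solutions, this step has been taken recently by Worku, Del Rey Fernández, and Zingg [8], Ranocha [9], and Chen, Liu, and Shu [10]. These results concern mesh refinement with a fixed stencil or degree, and Fourier collocation is explicitly excluded in [9]. For increasing degree, exponential convergence is seen in experiments such as [11], but no proof seems to be known. On the other hand, Gassner, Svärd, and Hindenlang [12] found unphysical growth of perturbations for these schemes. Its relevance is under discussion [13, 14, 15].

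In this article, the question whether entropy stable flux differencing converges to smooth solutions as $p\to\infty$ is answered negatively. The highest modes evolve on the time scale $1/p$ according to a singular integral operator. If this operator has an eigenvalue with positive real part, the nonlinear scheme produces errors of order one from fixed smooth data, in exact arithmetic and in arbitrarily short time. Such eigenvalues are shown to exist for the Euler equations.

Section 2 introduces the schemes, and Section 3 contains the basic estimates. The spectral criterion (Theorem 8) is derived in Section 4. It is applied in Section 5, giving the main results for the Euler equations (Theorems 9 and 10). A remedy (Theorem 12) is presented in Section 6, followed by conclusions in Section 7. The appendix compares the results with earlier work.

## 2 Summation-by-Parts Operators

### 2.1 Fourier and Lobatto Operators

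The domain is $[0,2\pi]$ with periodic boundary conditions. Two families of derivative matrices $D$ with mass matrices $M=\operatorname{diag}(\omega_i)$ are considered.

* **Fourier operators.** There is one element with nodes $x_j=jh$, $j=0,\dots,2p$, where $h=2\pi/(2p+1)=\omega_j$. The matrix $D$ differentiates the trigonometric interpolant.
* **Lobatto operators.** A partition into elements is fixed. Each element carries $p+1$ Legendre–Gauss–Lobatto nodes with their quadrature weights, and $D$ differentiates the interpolating polynomial on each element. The elements are regarded as disjoint closed intervals.

The classical formulas for $D$ and $M$ [16, Chapter 2] can be written as
$$
S_{ij}:=\omega_iD_{ij}=s_is_j\sqrt{\omega_i\omega_j}\;c(x_i,x_j),\qquad i\ne j. \tag{1}
$$
For Fourier operators, $s_j=(-1)^j$ and $c(x,z)=1/\big(2\sin\frac{x-z}2\big)$. For Lobatto operators, $s_j$ is the sign at $x_j$ of the Legendre polynomial $\Lambda_p$ of the element, $c(x,z)=1/(x-z)$ within an element, and $c=0$ between different elements. With $S_{ii}:=0$, the matrix $S$ is skew-symmetric. Moreover, $2\omega_iD_{ii}=b_i$, where $b_i=\mp1$ at left and right Lobatto boundary nodes and $b_i=0$ otherwise.

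Three further properties are needed. Firstly, $p^{-1}\sum_j\delta_{x_j}$ converges weakly to a measure $\nu$. It is $\mathrm dx/\pi$ for Fourier operators and $\mathrm dx/\big(\pi\sqrt{(x-x_L)(x_R-x)}\big)$ on a Lobatto element $[x_L,x_R]$.

Secondly, let $\tilde c(x,z)=\frac12\cot\frac{x-z}{2}$ in the Fourier case and $\tilde c=c$ in the Lobatto case. If $x_j$ and $z$ are interior points of an element, then
$$
\sum_{i\neq j}\tilde c(x_i,x_j)=0,\qquad \mathrm{p.v.}\!\int\tilde c(x,z)\,\mathrm d\nu(x)=0. \tag{2}
$$
For Lobatto nodes, the sum vanishes because the nodal polynomial $(1-x^2)\Lambda_p'$ has the second derivative $-p(p+1)\Lambda_p'$.

Thirdly, if the bounded function $\chi$ vanishes near the element boundaries, then
$$
\|\chi Dg\|_M\le C_\chi\, p\,\|g\|_M. \tag{3}
$$
For Fourier operators, this holds even for $\chi=1$. On the Lobatto element $[-1,1]$, the mode $\Lambda_p$ does not contribute to the nodal values of $\sqrt{1-x^2}\,g'$. For the other modes, the quadrature is exact and $\int(1-x^2)g'^2\le p^2\int g^2$.

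### 2.2 Entropy Stable Semidiscretisations

Consider a system $\partial_tU+\partial_xf(U)=0$ with states in an open subset of $\mathbb R^n$. It has a smooth entropy $\eta$ with $\eta''>0$, entropy variables $w=\eta'$, and a flux potential $\psi$. Thus, $\eta''f'$ is symmetric and $\psi'=\eta''f$.

An *entropy conservative flux* is a smooth symmetric function $f^{\rm vol}$ with $f^{\rm vol}(a,a)=f(a)$ and
$$
(w(a)-w(b))\cdot f^{\rm vol}(a,b)=\psi(a)-\psi(b). \tag{4}
$$
The interface flux $f^{\rm num}$ is locally Lipschitz, consistent, and entropy stable, i.e. $(w_+-w_-)\cdot f^{\rm num}\le\psi_+-\psi_-$. The semidiscretisation is
$$
\omega_i\dot u_i=-2\omega_i\sum_jD_{ij}f^{\rm vol}(u_i,u_j)-b_i\big(f_i^{\rm num}-f(u_i)\big)
=-2\sum_jS_{ij}f^{\rm vol}(u_i,u_j)-b_if_i^{\rm num}. \tag{5}
$$
It satisfies $\frac{\mathrm d}{\mathrm dt}\sum_i\omega_i\eta(u_i)\le0$, with equality for Fourier operators [4, 7].

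**Definition 1.** A smooth initial datum is *divergent* if there are $\delta>0$, degrees $p_m\to\infty$, and times $t_m\to0$ with the following property. The solution of (5) of degree $p_m$, started from the nodal values of the datum, exists on $[0,t_m]$ and has a nodal error of norm at least $\delta$ at time $t_m$. The norm is $\|\cdot\|_M$ for Fourier operators and $\|\cdot\|_\infty$ for Lobatto operators.

The *scheme is divergent* if the divergent data are residual in some nonempty open subset of $C^\infty$.

Here, a residual set is one containing a countable intersection of open dense sets. By Baire's theorem, it is dense.

The following separation of variables will be used repeatedly. If $\Sigma$ is a compact set of states and $g$ is smooth near $\Sigma\times\Sigma$, a cut-off and a Fourier expansion give
$$
g(a,b)=\sum_{k,l}\hat g_{kl}\,\mathrm e^{\mathrm ik\cdot a}\,\mathrm e^{\mathrm il\cdot b},\qquad a,b\in\Sigma, \tag{6}
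$$
where $k,l$ run through a lattice and $\hat g_{kl}$ decays faster than any power.

## 3 Relative Entropy Estimates

Let $U$ be a smooth solution on $[0,T]$ and $W=w(U)$.

### 3.1 Continuous Setting

Every other smooth solution $u$ satisfies the identity of Dafermos and DiPerna [17, Chapter 5],
$$
\frac{\mathrm d}{\mathrm dt}\int\big(\eta(u)-\eta(U)-W\cdot(u-U)\big)=-\int \partial_xW\cdot\big(f(u)-f(U)-f'(U)(u-U)\big).
$$
The right hand side is quadratic in $u-U$, so that perturbations grow at a bounded rate. A discrete version for fixed stencils is the basis of [9]. For the operators of Section 2, an additional term of size $p$ appears.

### 3.2 Semidiscrete Estimates

Let $u$ be any solution of (5) and $e_i=u_i-U_i$, where $U_i=U(t,x_i)$. Fix a compact set of states $\Sigma$ containing a $\delta_0$-neighbourhood of the range of $U$, and assume $\|e\|_\infty\le\delta_0$.

Denote by $\tau_p$ the supremum of $|(Dg)_i-\partial_xg(x_i)|$ over all nodes, all $t\in[0,T]$, all $b\in\Sigma$, and the functions
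$$
g=f^{\rm vol}(b,U),\quad \partial_1f^{\rm vol}(b,U),\quad W\cdot f^{\rm vol}(b,U),\quad\psi(U).
$$
By standard approximation results [16], $\tau_p$ decays faster than any power of $p$. For Fourier operators, $\tau_p=O(\mathrm e^{-dp})$ if these functions are holomorphic and uniformly bounded in a strip of half-width larger than $d$.

In this section and in Sections 4.1 and 4.2, constants depend on $U$ only through $\Sigma$ and a bound for $U(t)$ in $C^2$. How large $p$ has to be may depend on $U$ itself.

Set $\Theta=(\eta'')^{1/2}$ and
$$
y_i=s_i\sqrt{\omega_i}\,\Theta(U_i)e_i,\qquad \mathcal E=\sum_i\omega_i\big(\eta(u_i)-\eta(U_i)-W_i\cdot e_i\big).
$$
The Euclidean norm $|y|$ is equivalent to $\|e\|_M$, and $2\mathcal E=(1+O(\|e\|_\infty))|y|^2$. Since the signs $s_i$ alternate, a slowly varying $y$ describes an error in the highest modes.

For a profile $U(x)$, define
$$
\begin{aligned}
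L(x,z)&=-2c(x,z)\,\Theta(U(x))\,\partial_2f^{\rm vol}(U(x),U(z))\,\Theta(U(z))^{-1},\\
K(x,z)&=L(x,z)+L(z,x)^T.
\end{aligned} \tag{7}
$$
Symmetry and consistency give $2\partial_2f^{\rm vol}(a,a)=f'(a)$, and $\Theta f'\Theta^{-1}$ is symmetric. Hence, the singularities cancel and $K$ is smooth.

Now differentiate $\mathcal E$. Use the entropy inequality, (5), and $\partial_tW=-f'(U)^T\partial_xW$. The interface terms in $\sum_i\omega_iW_i\cdot\dot u_i$ cancel because $W$ is continuous. Thus,
$$
\dot{\mathcal E}\le\sum_{i,j}S_{ij}(W_i-W_j)\cdot f^{\rm vol}(u_i,u_j)+\sum_i\omega_i(\partial_xW)_i\cdot f'(U_i)e_i. \tag{8}
$$
Split the flux as
$$
\begin{aligned}
f^{\rm vol}(u_i,u_j)&=f^{\rm vol}(u_i,U_j)+f^{\rm vol}(U_i,u_j)-f^{\rm vol}(U_i,U_j)+m_{ij},\\
m_{ij}&=\partial_1\partial_2f^{\rm vol}(U_i,U_j)[e_i,e_j]+O(\|e\|_\infty|e_i||e_j|).
\end{aligned}
$$
The coefficient $S_{ij}(W_i-W_j)$ is symmetric in $i,j$, and for $b\in\Sigma$,
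$$
\sum_jD_{ij}(W_i-W_j)\cdot f^{\rm vol}(b,U_j)=-(\partial_xW)_i\cdot f^{\rm vol}(b,U_i)+O(\tau_p).
$$
Up to $O(\tau_p)$, the first three terms of the splitting therefore contribute
$$
-\sum_i\omega_i(\partial_xW)_i\cdot\big(2f^{\rm vol}(u_i,U_i)-f(U_i)\big)
=-\sum_i\omega_i(\partial_xW)_i\cdot\big(f(U_i)+f'(U_i)e_i\big)+O(|y|^2).
$$
The term linear in $e$ cancels the last sum in (8). The term without $e$ is $O(\tau_p)$, since $\partial_xW\cdot f(U)=\partial_x\psi(U)$ and $\sum_i\omega_i(D\psi(U))_i=0$.

It remains to consider $m_{ij}$. Differentiating (4) once in each argument gives
$$
(w(a)-w(b))\cdot\partial_1\partial_2f^{\rm vol}(a,b)[e,\tilde e]
=\eta''(b)\tilde e\cdot\partial_2f^{\rm vol}(b,a)e-\eta''(a)e\cdot\partial_2f^{\rm vol}(a,b)\tilde e.
$$
By (1), the leading part of $m_{ij}$ contributes $\frac12\sum_{i\ne j}y_i^TK(x_i,x_j)y_j$. The remainder contributes $O(p\|e\|_\infty|y|^2)$, because $c(x_i,x_j)(W_i-W_j)$ is bounded and $(\sum_i|y_i|)^2\le Cp|y|^2$. Adding the diagonal terms costs $O(|y|^2)$. This gives

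**Lemma 2.** *As long as $\|e\|_\infty\le\delta_0$,*
$$
2\dot{\mathcal E}\le\sum_{i,j}y_i^TK(x_i,x_j)y_j+C(1+p\|e\|_\infty)|y|^2+C\tau_p. \tag{9}
$$

### 3.3 The Highest Modes

A *test function* is a smooth $\mathbb R^n$-valued function $\varphi$ vanishing near the element boundaries. Set
$$
Y(\varphi)=p^{-1/2}\sum_i\varphi(x_i)\cdot y_i,\qquad(\mathcal L^*\varphi)(z)=\mathrm{p.v.}\!\int L(x,z)^T\varphi(x)\,\mathrm d\nu(x).
$$
There are no interface terms at nodes in the support of $\varphi$. Subtracting and adding $f^{\rm vol}(u_i,U_j)$ in (5) gives there
$$
\dot e_i=-2\sum_jD_{ij}\int_0^1\partial_2f^{\rm vol}(u_i,U_j+\theta e_j)\,\mathrm d\theta\;e_j+O(|e_i|+\tau_p).
$$
Expand $\partial_2f^{\rm vol}$ as in (6) and apply (3) to each term. This shows that replacing the integral by $\partial_2f^{\rm vol}(U_i,U_j)$ causes an error of norm $O(p\|e\|_\infty|y|)$. Hence, on the support of $\varphi$,
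$$
\dot y_i=\sum_{j\ne i}L(x_i,x_j)y_j+r_i,\qquad |r|\le C(1+p\|e\|_\infty)|y|+C\tau_p.
$$
Write $L(x,z)^T\varphi(x)=c(x,z)\Phi(x,z)$ with smooth $\Phi$. The function $c(x,z)\Phi(x,z)-\tilde c(x,z)\Phi(z,z)$ is continuous, and $\Phi(z,z)$ vanishes near the element boundaries. By (2) and the weak convergence of the nodes, $\mathcal L^*\varphi$ is continuous and
$$
\frac1p\sum_{i\ne j}L(x_i,x_j)^T\varphi(x_i)=(\mathcal L^*\varphi)(x_j)+o(1)
$$
uniformly in $j$ and $t$. This gives

**Lemma 3.** *For each test function $\varphi$, as long as $\|e\|_\infty\le\delta_0$,*
$$
\Big|\frac{\mathrm d}{\mathrm dt}Y(\varphi)-p\,Y(\mathcal L^*\varphi)\Big|\le p\big(o(1)+C\|e\|_\infty\big)|y|+C\tau_p\qquad(p\to\infty). \tag{10}
$$

## 4 A Spectral Criterion

Lemma 2 is only an upper bound. Nevertheless, it yields growth if the relative entropy enters an indefinite energy with a negative sign, following the classical method of Chetaev [18]. Interface dissipation can only increase such an energy.

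### 4.1 Indefinite Energies

For $\mu>0$ and a finite sum $F(x,z)=\sum_ka_k\varphi_k(x)\varphi_k(z)^T$ with real $a_k$ and test functions $\varphi_k$, let
$$
G(x,z)=\sum_ka_k\Big(\varphi_k(x)(\mathcal L^*\varphi_k)(z)^T+(\mathcal L^*\varphi_k)(x)\varphi_k(z)^T\Big)-2\mu F(x,z)-K(x,z).
$$
Kernels are identified with integral operators on $L^2(\nu)$.

**Definition 4.** The pair $(\mu,F)$ is *admissible* for a profile if $\|G\|_{L^2(\nu\otimes\nu)}<\mu$. It is *expanding* if $\langle\varphi_0,F\varphi_0\rangle>\|\varphi_0\|^2$ in $L^2(\nu)$ for some test function $\varphi_0$.

Consider the energy
$$
V=\sum_ka_kY(\varphi_k)^2-2\mathcal E .
$$
Since $\sum_{i,j}y_i^TF(x_i,x_j)y_j=p(V+2\mathcal E)$, the estimates (9) and (10) imply
$$
\dot V\ge2\mu p\,(V+2\mathcal E)+\sum_{i,j}y_i^TG(x_i,x_j)y_j-p\big(o(1)+C\|e\|_\infty\big)|y|^2-C\tau_p .
$$
The kernel $G$ is continuous. Hence, the matrix $(G(x_i,x_j))$ has the Frobenius norm $p\,(\|G\|_{L^2(\nu\otimes\nu)}+o(1))$. Inserting $2\mathcal E=(1+O(\|e\|_\infty))|y|^2$ gives

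**Lemma 5.** *Let $(\mu,F)$ be admissible for $U(t)$ for all $t$ in a compact interval. There is $\delta>0$ such that, for large $p$ and as long as $\|e\|_\infty\le\delta$,*
$$
\dot V\ge2\mu pV+\tfrac12\mu p|y|^2-C\tau_p. \tag{11}
$$

### 4.2 Growth of Perturbations

Let the smooth profile $U_*$ have an admissible expanding pair. By the local theory of symmetrisable systems [19], smooth data in a small $H^3$-neighbourhood $\mathcal U$ of $U_*$ have smooth solutions on a common interval $[0,t_0]$. These depend continuously on the data in $C([0,t_0];H^3)$. The kernel $G$ depends continuously on the profile in $C^2$. After shrinking $\mathcal U$ and $t_0$, Lemma 5 therefore holds for all these solutions with the same $\mu$, $F$, and $\delta$.

**Maximum norm.** Fix one of these solutions $U$ and amplitudes $\epsilon_p>0$ with
$$
\epsilon_p\le 1/p,\qquad\tau_p=o(\epsilon_p^2),\qquad\log(1/\epsilon_p)\le\mu t_0p/2. \tag{12}
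$$
Let $\chi_p$ be the multiple of $\cos((p+\frac12)x)$, or of $\Lambda_p$ on each element, with $\chi_p(x_i)=s_i/\sqrt{p\omega_i}$. Start the scheme from the smooth datum
$$
U^p=U(0)+\epsilon_p\,\chi_p\,\Theta(U(0))^{-1}\varphi_0, \tag{13}
$$
and let $e$ be the difference to the *unperturbed* solution $U$.

Then $y_i(0)=\epsilon_pp^{-1/2}\varphi_0(x_i)$ and $\|e(0)\|_\infty=O(\epsilon_p\sqrt p)\to0$. Hence, $V(0)=(2c_0+o(1))\epsilon_p^2$, where $2c_0=\langle\varphi_0,F\varphi_0\rangle-\|\varphi_0\|^2>0$. For large $p$, (11) yields
$$
c_0\,\epsilon_p^2\,\mathrm e^{2\mu pt}\le V(t)\le C|y|^2\le C\delta^2 \tag{14}
$$
as long as $\|e\|_\infty\le\delta$. The numerical solution exists while this bound holds. Consequently, $\|e\|_\infty$ reaches $\delta$ at a time
$$
t_p\le\frac{\log(1/\epsilon_p)+C}{\mu p}<t_0. \tag{15}
$$

**Discrete $L^2$ norm for Fourier operators.** Let $(\nabla e)_i=(e_{i+2}-e_i)/(2h)$ and $\|e\|_*=\|e\|_M+\|\nabla e\|_M$. Since $2p+1$ is odd, this is a discrete $H^1$ norm on a circle of length $4\pi$. Uniformly in $p$, it dominates $\|e\|_\infty$ and is submultiplicative up to a constant. Moreover, $\|De\|_*\le p\|e\|_*$ and $\|e(0)\|_*\le C\epsilon_p$. For small $\delta_1>0$, there is thus a first time $t_p'\le t_p$ with $\|e\|_*=\delta_1$.

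By (6), the right hand side of the scheme is a rapidly convergent sum of terms $\mathrm e^{\mathrm ik\cdot u}D\mathrm e^{\mathrm il\cdot u}$, and $\|\mathrm e^{\mathrm ik\cdot(U+\theta e)}\|_*\le C(1+|k|)$ for $0\le\theta\le1$. On $[0,t'_p]$, Taylor's formula gives
$$
\dot e=N_1e+N_2e+r,\qquad\|r\|_*\le Cp\,(\|e\|_*^2+\tau_p).
$$
Here, $N_1$ multiplies by the bounded matrices $-2\sum_jD_{ij}\partial_1f^{\rm vol}(U_i,U_j)$, and $(N_2e)_i=-2\sum_jD_{ij}\partial_2f^{\rm vol}(U_i,U_j)e_j$.

Let $X=\|\Theta(U)\nabla e\|_M$. The product rule for $\nabla$ and (6) show
$$
\|\nabla N_1e\|_M\le C(X+p|y|),\qquad\|\nabla N_2e-N_2\nabla e\|_M\le Cp|y|.
$$
With $z_j=s_j\sqrt h\,\Theta(U_j)(\nabla e)_j$, the remaining term is
$$
\langle\Theta\nabla e,\Theta N_2\nabla e\rangle_M=\tfrac12\sum_{i\ne j}z_i^TK(x_i,x_j)z_j=O(X^2+pX|y|).
$$
The last step is a summation by parts in $j$, using that $s_jK(x_i,x_j)\Theta(U_j)$ is periodic in $j$ and has bounded differences $\nabla$. For small $\delta_1$ and large $p$, it follows that
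$$
\frac{\mathrm d}{\mathrm dt}X^2\le C(1+p\delta_1)X^2+CpX(|y|+\tau_p)\le\mu pX^2+C_1p\,(|y|^2+\tau_p^2).
$$
Choose a constant $C_2\ge2C_1/\mu$ with $X(0)^2\le C_2V(0)$. Since $\tau_p=o(V)$ by (14), the estimate (11) gives
$$
\frac{\mathrm d}{\mathrm dt}(C_2V-X^2)\ge\mu p\,(C_2V-X^2).
$$
Thus, $X^2\le C_2V\le C|y|^2$ on $[0,t_p']$, and $\|e(t'_p)\|_M\ge\delta_1/C$.

**Fixed initial data.** For both families, $e$ reaches a size $\delta_2>0$ in the norm of Definition 1 within the time (15), and $\delta_2$ does not depend on $U(0)\in\mathcal U$. Let $O_m\subset\mathcal U$ consist of the data whose numerical error exceeds $\delta_2/2$ for some $p\ge m$ and some $t\le\min\{1/m,t_0\}$. This set is open, by continuous dependence for both the scheme and the conservation law.

It is also dense. Indeed, $\epsilon_p=p^{-k}$ satisfies (12) for large $p$, and the derivatives of $\chi_p$ grow polynomially in $p$. For any given $r\ge3$ and large $k$, the data $U^p$ therefore converge to $U(0)$ in $C^r$, and their exact solutions converge uniformly to $U$. By (15), $U^p\in O_m$ for large $p$.

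All data in $\bigcap_mO_m$ are divergent. This establishes

**Proposition 6.** *If $U_*$ has an admissible expanding pair, the divergent data are residual in a neighbourhood of $U_*$.*

### 4.3 Fourier Operators

The *aliasing operator* of a smooth periodic profile $U$ is
$$
(\mathcal L[U]\varphi)(x)=\frac1\pi\,\mathrm{p.v.}\!\int_0^{2\pi}L(x,z)\varphi(z)\,\mathrm dz,
$$
where $L$ is given by (7) with the Fourier kernel $c$.

The functions $\mathrm e^{\mathrm ikx}$, $k\in\mathbb Z+\frac12$, form an orthogonal basis of $L^2(0,2\pi)$. Let $\Pi_\pm$ project onto $\pm k>0$ and set $J=\Pi_+-\Pi_-$. Integrating the Dirichlet kernel shows that the operator with kernel $-c$ on $L^2(\nu)$ is $\mathrm iJ$. By (6), $\mathcal L=\mathcal L[U]$ is bounded and depends smoothly on $U$ in the maximum norm.

Since $\mathcal L+\mathcal L^*=K$ is a Hilbert–Schmidt operator, the spectrum of $\mathcal L$ off the imaginary axis consists of isolated eigenvalues [20]. Thus, for all but countably many $\mu>0$, the spectra of $B=\mathcal L-\mu$ and $-B^*$ are disjoint. By Rosenblum's theorem [21], the equation
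$$
FB+B^*F=K
$$
then has a unique solution. It is a contour integral of products of $K$ with resolvents, hence a Hilbert–Schmidt operator. By uniqueness, it is real and symmetric. The equation means $G=0$, and it is equivalent to
$$
(F-I)B+B^*(F-I)=2\mu I .
$$
If $\mathcal L\varphi=\lambda\varphi$ with $\varphi\neq0$ and $\operatorname{Re}\lambda>\mu$, then $(\operatorname{Re}\lambda-\mu)\langle\varphi,(F-I)\varphi\rangle=\mu\|\varphi\|^2$. The form of $F-I$ is therefore positive on the real or the imaginary part of $\varphi$.

If no eigenvalue has positive real part, then $I-F=2\mu\int_0^\infty\mathrm e^{sB^*}\mathrm e^{sB}\,\mathrm ds$ is uniformly positive definite.

In both cases, $F$ can be approximated in the Hilbert–Schmidt norm by finite sums built from test functions. This gives

**Lemma 7.** *Consider Fourier operators. If $\mathcal L[U]$ has an eigenvalue with positive real part, $U$ has an admissible expanding pair. Otherwise, it has admissible pairs with arbitrarily small $\mu$ for which $I-F$ is uniformly positive definite.*

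Suppose now that the second case occurs for all $t\in[0,T]$, that $\tau_p=O(\mathrm e^{-dp})$, and that $e(0)=0$. By compactness, $[0,T]$ splits into finitely many intervals, on each of which one such pair with $\mu\le d/(4T)$ is admissible.

The discrete Gram matrices of the $\varphi_k$ converge. Hence, $-V$ is equivalent to $|y|^2$ for large $p$ and small $\|e\|_\infty$. Applying Grönwall's inequality to $-V$ in (11) on each interval yields
$$
|y|^2\le C\tau_p\,\mathrm e^{dp/2}\le C\mathrm e^{-dp/2}. \tag{16}
$$
Since $\|e\|_\infty\le C\sqrt p\,|y|$, the smallness assumption is never violated for large $p$.

### 4.4 Lobatto Operators

Let $\mathcal L[U_*]$ have an eigenvalue with positive real part. This persists under uniformly small changes of $U_*$, so $U_*$ may be assumed to be constant near $x=0\equiv2\pi$. The substitution $\xi=-\cot(x/2)$ satisfies
$$
\frac{\sqrt{\xi'(x)\xi'(z)}}{\xi(x)-\xi(z)}=\frac1{2\sin\frac{x-z}2}.
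$$
It transforms $\mathcal L[U_*]$ unitarily into the operator (7) on $L^2(\mathbb R,\mathrm d\xi/\pi)$ with $c=1/(\xi-\zeta)$. The new profile $\tilde U$ equals one constant outside a compact set. Lemma 7 provides an admissible expanding pair $(\mu,F)$ for this operator, with compactly supported test functions.

Choose an element with midpoint $x_c$ and half-length $l$. Set $U_\varepsilon(x)=\tilde U(\xi)$ with $\xi=(x-x_c)/(l\varepsilon)$, and extend $U_\varepsilon$ by its constant value. On the other elements, $K=0$, and $F$ is taken to be zero.

On the chosen element, multiply the test functions by $\varepsilon^{-1/2}$ and replace $\mu$ by $\mu/l$. The conditions of Definition 4 then become those on the line, with $\mathrm d\xi/\pi$ replaced by
$$
m_\varepsilon(\xi)\,\mathrm d\xi/\pi,\qquad m_\varepsilon(\xi)=(1-\varepsilon^2\xi^2)^{-1/2},\qquad|\xi|<1/\varepsilon.
$$
As $\varepsilon\to0$, $m_\varepsilon\to1$ in $C^\infty$ on compact sets. The corresponding kernels $G_\varepsilon$ therefore converge locally uniformly to $G$. They vanish unless one variable lies in a fixed compact set, and they are bounded by $C/(1+|\xi|+|\zeta|)$. Moreover, $\int_{R<|\xi|<1/\varepsilon}m_\varepsilon\xi^{-2}\,\mathrm d\xi\le C/R$ uniformly in $\varepsilon$.

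Thus, the norms of $G_\varepsilon$ converge to that of $G$, and both strict inequalities of Definition 4 hold for small $\varepsilon$. Proposition 6 applies to $U_\varepsilon$. Together with Section 4.3, this establishes

**Theorem 8.** *Consider the scheme (5) for a system with a convex entropy as in Section 2.2.*

1. *If $\mathcal L[U_*]$ has an eigenvalue with positive real part for some smooth profile $U_*$, the Fourier scheme is divergent. So is the Lobatto scheme, on every fixed mesh and with every entropy stable interface flux.*
2. *Let $\eta$, $f^{\rm vol}$, and the solution $U$ on $[0,T]$ be real analytic. If no $\mathcal L[U(t)]$ has an eigenvalue with positive real part, the Fourier scheme converges exponentially on $[0,T]$.*

## 5 Nonlinear Equations

The Euler equations have the variables $(\rho,m,E)$, the velocity $v=m/\rho$, and the pressure $P=(\gamma-1)(E-\rho v^2/2)$, where $\gamma>1$. The entropy is $\eta=-\rho\log(P/\rho^\gamma)/(\gamma-1)$, and $\psi=\rho v$.

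Let $\{a\}$ and $\{a\}_{\log}=\int_0^1a_-^\theta a_+^{1-\theta}\,\mathrm d\theta$ be the arithmetic and logarithmic means. The flux of Ranocha [22] is
$$
f_\rho=\{\rho\}_{\log}\{v\},\quad f_m=\{v\}f_\rho+\{P\},\quad
f_E=\Big(\frac{v_-v_+}2+\frac1{(\gamma-1)\{\rho/P\}_{\log}}\Big)f_\rho+\frac{P_-v_++P_+v_-}2 .
$$
The flux of Chandrashekar [23] results from replacing $\{P\}$ by $\hat P=\{\rho\}/\{\rho/P\}$ and the last term of $f_E$ by $\hat P\{v\}$. With $z=\sqrt{\rho/P}\,(1,v,P)$ and $\hat v=\{z_2\}/\{z_1\}$, the flux of Ismail and Roe [24] is
$$
f_\rho=\{z_2\}\{z_3\}_{\log},\quad f_m=\hat vf_\rho+\frac{\{z_3\}}{\{z_1\}},\quad f_E=\frac{\hat v}2\Big(\frac{\gamma+1}{\gamma-1}\frac{\{z_3\}_{\log}}{\{z_1\}_{\log}}+f_m\Big).
$$
The factors $\Theta$ in (7) are a similarity transformation and will be dropped when eigenvalues are computed.

### 5.1 Sound Waves

Let $U_0$ be the state $\rho=1$, $v=0$, $P=1/\gamma$. Perturbations and fluxes are written in the coordinates $d=(\rho',m',P')$ with $P'=(\gamma-1)E'$. The Jacobian $A=f'(U_0)$ maps $d$ to $(m',P',m')$. Its eigenvalues are $0$ and $\pm1$, the latter with right and left eigenvectors $r_\pm=(1,\pm1,1)^T$ and $l_\pm=(0,\pm\frac12,\frac12)$.

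For any entropy conservative flux, define a symmetric bilinear map $Z$ and four numbers by
$$
Z[d,d]=\frac{\mathrm d^2}{\mathrm ds^2}f^{\rm vol}(U_0-sd,U_0+sd)\Big|_{s=0},\qquad
\alpha_\pm=l_\pm Z[d_1,r_\mp],\qquad\beta_\pm=l_\pm Z[d_2,r_\mp],
$$
where $d_1=(1,0,1/\gamma)$ and $d_2=(0,1,0)$. Assume
$$
\Delta:=\alpha_+\alpha_-(\alpha_+\beta_--\alpha_-\beta_+)\ne0, \tag{17}
$$
and consider the profile
$$
U_*=U_0+\varepsilon d(x),\qquad d(x)=2\cos(x)\,d_1+2\theta\sin(x)\,d_2. \tag{18}
$$

Expanding the aliasing operator gives
$$
-\mathrm i\mathcal L[U_*]=AJ+\varepsilon(B_1J+JB_2)+O(\varepsilon^2).
$$
Here, $B_1=2\partial_1\partial_2f^{\rm vol}[d(x),\cdot\,]$ and $B_2=2\partial_2^2f^{\rm vol}[d(x),\cdot\,]$ are multiplication operators, with derivatives taken at $(U_0,U_0)$. By symmetry and consistency,
$$
B_1+B_2=f''(U_0)[d,\cdot\,],\qquad B_2-B_1=Z[d,\cdot\,].
$$
The perturbation $d$ does not change the speed of sound to first order. Hence, both acoustic speeds change by $l_\pm(B_1+B_2)r_\pm=2\theta\sin x$.

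The eigenvalue $1$ of $AJ$ is isolated and semisimple. Its eigenspace consists of the functions $r_+\varphi_++r_-\varphi_-$ with $\varphi_\pm\in\operatorname{ran}\Pi_\pm$. Thus, sound waves travelling in opposite directions are in resonance. By perturbation theory [20], the part of $-\mathrm i\mathcal L[U_*]$ with spectrum near $1$ is similar to $I+\varepsilon\mathcal N+O(\varepsilon^2)$. The operator $\mathcal N$ is the compression of $B_1J+JB_2$ to this eigenspace,
$$
\mathcal N\begin{pmatrix}\varphi_+\\\varphi_-\end{pmatrix}
=\begin{pmatrix}\Pi_+\big(2\theta\sin(x)\varphi_++q_+\varphi_-\big)\\-\Pi_-\big(q_-\varphi_++2\theta\sin(x)\varphi_-\big)\end{pmatrix},
\qquad q_\pm=2\alpha_\pm\cos x+2\theta\beta_\pm\sin x .
$$
The block of $\mathcal N$ belonging to $(\mathrm e^{\mathrm ix/2},0)$ and $(0,\mathrm e^{-\mathrm ix/2})$ is
$$
\begin{pmatrix}0&\alpha_+-\mathrm i\theta\beta_+\\-(\alpha_-+\mathrm i\theta\beta_-)&0\end{pmatrix},
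$$
and all other blocks are $O(\theta)$. Since $\alpha_+\alpha_-\ne0$, the two nonzero eigenvalues at $\theta=0$ are simple, and the other blocks affect them only at second order. Therefore, $\mathcal N$ has the simple eigenvalues
$$
\pm\sqrt{-(\alpha_+-\mathrm i\theta\beta_+)(\alpha_-+\mathrm i\theta\beta_-)}+O(\theta^2). \tag{19}
$$
By (17), their imaginary parts are nonzero and of opposite signs for small $\theta>0$. Fix such a $\theta$. For small $\varepsilon>0$, $\mathcal L[U_*]$ then has an eigenvalue with positive real part.

It remains to check (17) for the three fluxes. The states $U_0\pm sd$ have
$$
v_\pm=\pm sm'-s^2m'\rho'+O(s^3),\qquad P_\pm=\tfrac1\gamma\pm sP'-\tfrac{\gamma-1}2s^2m'^2+O(s^3).
$$
Inserting these expansions, the second and third components of $Z[d,d]$ take the form
$$
Z_m=-(\gamma-1)m'^2-k_1P'(\gamma P'-\rho'),\qquad Z_P=-m'(k_2\rho'+k_3P').
$$
Polarisation gives $\alpha_\pm=\pm\alpha$ and $\beta_\pm=\beta$, where
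$$
\alpha=\frac{\gamma k_2+k_3-(\gamma-1)k_1}{4\gamma},\qquad\beta=\frac{2\gamma-2-k_2-k_3}4 .
$$
Thus, $\Delta=-2\alpha^3\beta$, with the following values.

| Flux | $(k_1,k_2,k_3)$ | $\alpha$ | $\beta$ |
|---|---|---|---|
| Ismail and Roe | $(1,1,\gamma)$ | $(\gamma+1)/(4\gamma)$ | $(\gamma-3)/4$ |
| Chandrashekar | $(2,2,0)$ | $1/(2\gamma)$ | $(\gamma-2)/2$ |
| Ranocha | $(0,2,2\gamma-2)$ | $(2\gamma-1)/(2\gamma)$ | $-1/2$ |

The construction of Section 4.4 keeps the range of the profile arbitrarily close to that of $U_*$. Hence, Theorem 8 yields

**Theorem 9.** *Let $f^{\rm vol}$ be an entropy conservative flux for the Euler equations with $\Delta\neq0$. Then the Fourier scheme is divergent, and so is the Lobatto scheme on every fixed mesh with every entropy stable interface flux. There are divergent smooth data arbitrarily close to the state of rest in the maximum norm.*

*For $1<\gamma<2$, this applies to the fluxes of Ismail and Roe, Chandrashekar, and Ranocha.*

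The entropy conservative fluxes form an affine space on which $\Delta$ is a nonzero polynomial. Thus, only a proper algebraic subset is excluded.

For the three fluxes, (19) gives the real parts $\pm\varepsilon\theta\beta+O(\varepsilon\theta^2+\varepsilon^2)$. With the flux of Ranocha and $\varepsilon\ll\theta\ll1$, the growth rate of the Fourier scheme at the profile (18) is about $\frac14\,p\max|m|$.

### 5.2 Density Waves

For constant $v\ne0$ and $P$, the Euler equations reduce to $\partial_t\rho+v\partial_x\rho=0$. A flux *preserves pressure equilibria* if
$$
f_m=vf_\rho+P,\qquad f_E=\tfrac12v^2f_\rho+\tfrac{\gamma}{\gamma-1}Pv
$$
whenever both states have the same $v$ and $P$. The three fluxes above have this property.

As observed in [13], condition (4) then forces $f_\rho=v\{\rho\}_{\log}$ for such states. The Fourier scheme for a density wave is therefore the scalar scheme (5) with this flux and the entropy $\rho\log\rho-\rho$. Each eigenfunction of the scalar aliasing operator, multiplied by $(1,v,v^2/2)$, is an eigenfunction for the full system.

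With $\sigma=\log\rho$, the scalar operator is $v\mathcal L$, where $\mathcal L$ has the kernel
$$
-c(x,z)\,\kappa(\sigma(x)-\sigma(z)),\qquad\kappa(s)=2\int_0^1(1-\theta)\mathrm e^{\theta s}\,\mathrm d\theta=\frac{2(\mathrm e^s-1-s)}{s^2}.
$$
It will be shown that $\mathcal L$ generically has eigenvalues in both open half-planes.

**Reduction to a trace.** Write $\mathcal L=\mathrm iJ+R$. The kernel of $R$ is smooth and antiperiodic in each variable. Hence, $R$ is of trace class, with $\operatorname{tr}R=-\frac1\pi\kappa'(0)\int\sigma'=0$. Apart from $\pm\mathrm i$, the spectrum of $\mathcal L$ consists of isolated eigenvalues $\lambda_j$, repeated according to algebraic multiplicity.

Let $Q$ be the Riesz projection of $\mathcal L$ for the spectrum above a horizontal line that separates $\pm\mathrm i$ and avoids all $\lambda_j$. By the resolvent identity, $Q-\Pi_+$ is of trace class. Its trace is an integer, being the winding number of $\det(I-R(z-\mathrm iJ)^{-1})$ along the contour [25, Chapter IV].

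Lidskii's theorem [25, Chapter III] states that the trace of a trace class operator is the sum of its eigenvalues. Applied to
$$
\mathcal L-\mathrm i(2Q-I)=R-2\mathrm i(Q-\Pi_+),
$$
it gives $\sum_j\operatorname{Re}\lambda_j=0$. It also gives
$$
\mathcal T(\sigma):=\operatorname{tr}(\mathcal L^3+\mathcal L)=\sum_j(\lambda_j^3+\lambda_j).
$$
This number is real. If it is nonzero, the $\lambda_j$ cannot all be imaginary, so there are eigenvalues in both open half-planes.

**A formula for the trace.** Since $J^2=I$ and $\operatorname{tr}R=0$, $\mathcal T=3\operatorname{tr}(\mathrm iJR^2)+\operatorname{tr}R^3$. Write both traces as triple integrals and antisymmetrise in the three variables, which removes the principal value. The result is
$$
\mathcal T(\sigma)=-\frac1{2\pi^3}\iiint c(x,y)c(y,z)c(z,x)\,\mathcal A\big(\sigma(x),\sigma(y),\sigma(z)\big)\,\mathrm dx\,\mathrm dy\,\mathrm dz, \tag{20}
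$$
where, with $\kappa_{ij}=\kappa(\sigma_i-\sigma_j)$,
$$
\mathcal A(\sigma_1,\sigma_2,\sigma_3)=\kappa_{12}\kappa_{23}\kappa_{31}-\kappa_{21}\kappa_{32}\kappa_{13}-(\kappa_{12}+\kappa_{23}+\kappa_{31})+(\kappa_{21}+\kappa_{32}+\kappa_{13}).
$$
The function $\mathcal A$ is entire and alternating. Thus, on bounded sets,
$$
|\mathcal A|\le C|\sigma_1-\sigma_2||\sigma_2-\sigma_3||\sigma_3-\sigma_1|. \tag{21}
$$

**The trace does not vanish identically.** Fix a smooth step function $H$ with $H(s)=0$ for $s\le-1$ and $H(s)+H(-s)=1$. Let $\sigma^\varepsilon$ take the values $\sigma_1,\sigma_2,\sigma_3$ on the three arcs between the points $\vartheta_k=2\pi k/3$. Near $\vartheta_k$, join the adjacent values $\sigma_-,\sigma_+$ by $\sigma_-+(\sigma_+-\sigma_-)H((x-\vartheta_k)/\varepsilon)$.

The integrand in (20) is periodic in each variable. The cube in which all three variables are within $\frac12$ of $\vartheta_k$ contributes a number $I_\varepsilon(\sigma_-,\sigma_+)$. Reflection at $\vartheta_k$ shows $I_\varepsilon(\sigma_+,\sigma_-)=-I_\varepsilon(\sigma_-,\sigma_+)$.

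The function $|c(x,y)(\sigma^\varepsilon(x)-\sigma^\varepsilon(y))|$ is uniformly bounded unless $x$ and $y$ are within $\frac12$ of the same $\vartheta_k$. In that case, it is at most $C/(|x-\vartheta_k|+|y-\vartheta_k|)$, which is integrable. Outside the three cubes, at most one pair of variables is of this kind. By (21) and dominated convergence,
$$
\mathcal T(\sigma^\varepsilon)=c_*\,\mathcal A(\sigma_1,\sigma_2,\sigma_3)+I_\varepsilon(\sigma_1,\sigma_2)+I_\varepsilon(\sigma_2,\sigma_3)+I_\varepsilon(\sigma_3,\sigma_1)+o(1).
$$
The constant $c_*$ is nonzero, since $c(x,y)c(y,z)c(z,x)$ has one sign on the product of the three arcs.

Suppose $\mathcal T\equiv0$. Take four values and form the alternating sum over their four triples. The terms $I_\varepsilon$ cancel, leaving
$$
\mathcal A(\sigma_2,\sigma_3,\sigma_4)-\mathcal A(\sigma_1,\sigma_3,\sigma_4)+\mathcal A(\sigma_1,\sigma_2,\sigma_4)-\mathcal A(\sigma_1,\sigma_2,\sigma_3)=0.
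$$
Multiply by $\frac14\sigma_4^3\mathrm e^{-\sigma_4}$ and let $\sigma_4\to\infty$. Since $\kappa(s)\sim2\mathrm e^s/s^2$ and $\kappa(-s)\sim2/s$ as $s\to\infty$, this gives
$$
g_{23}-g_{13}+g_{12}=0,\qquad g_{ij}=\kappa_{ij}\mathrm e^{-\sigma_i}-\kappa_{ji}\mathrm e^{-\sigma_j}.
$$
Letting $\sigma_3\to\infty$ gives $g_{12}=0$. However, $g_{12}=2(\mathrm e-3)/\mathrm e$ for $\sigma_1=1$, $\sigma_2=0$. Hence, $\mathcal T\not\equiv0$.

The functional $\mathcal T$ is continuous on $C^\infty$ and analytic on every line. Therefore, $\{\mathcal T\ne0\}$ is open and dense. It is covered by countably many of the neighbourhoods provided by Lemma 7 and Proposition 6 for the scalar equation.

**Analytic data.** Choose a trigonometric polynomial $\sigma_*$ with $\mathcal T(\sigma_*)\ne0$, and take $\mathcal U,\mu,t_0$ from Section 4.2. Let $0<T\le t_0$ and $d=\mu T/4$. Let $\mathcal B$ be the closure of the real trigonometric polynomials in the maximum norm on $|\operatorname{Im}x|\le d$.

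If $\sigma$ is a trigonometric polynomial, the functions defining $\tau_p$ are entire. Thus, $\epsilon_p=\mathrm e^{-2dp}$ satisfies (12). Replace $\varphi_0$ by a nearby real antiperiodic trigonometric polynomial, which does not affect the estimates of Section 4.2.

The perturbation in (13) then tends to zero uniformly on $|\operatorname{Im}x|\le3d/2$, so $\log U^p\to\sigma$ in $\mathcal B$. The time (15) is less than $T$ for large $p$. Hence, the sets $O_m$, now defined with $t\le T$, are open and dense in $\{\sigma\in\mathcal B:\mathrm e^\sigma\in\mathcal U\}$, and they have a common element. Altogether, this establishes

**Theorem 10.** *Let $f^{\rm vol}$ be any entropy conservative flux for the Euler equations that preserves pressure equilibria.*

1. *The Fourier scheme is divergent, and so is the Lobatto scheme on every fixed mesh with every entropy stable interface flux.*
2. *For the Fourier scheme and fixed $v\ne0$, $P>0$, the divergent density waves are residual among all smooth positive density profiles.*
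3. *For every $T>0$, there is a real analytic density wave to which the Fourier scheme does not converge in $L^\infty(0,T;L^2)$.*

### 5.3 Burgers' Equation

The split form of Burgers' equation considered in [1, 2] corresponds to $f^{\rm vol}(a,b)=(a^2+ab+b^2)/6$. Its aliasing operator is $\mathcal L=\frac{\mathrm i}3(UJ+2JU)$.

Suppose $\mathcal L\varphi=\mathrm i\zeta\varphi$ with $\operatorname{Im}\zeta\ne0$. The symbol $\pm U-\zeta$ does not vanish, so $\varphi$ is smooth and antiperiodic by ellipticity. With $\varphi_\pm=\Pi_\pm\varphi$, the eigenvalue equation states
$$
g_-:=(U-\zeta)\varphi_++\tfrac13U\varphi_-\in\operatorname{ran}\Pi_-,\qquad g_+:=(U+\zeta)\varphi_-+\tfrac13U\varphi_+\in\operatorname{ran}\Pi_+ .
$$
Thus, $\Psi=\zeta\varphi_+\overline{g_-}-\bar\zeta g_+\overline{\varphi_-}$ contains only positive integer frequencies. It extends holomorphically to the unit disc with $\Psi(0)=0$. On the boundary,
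$$
\operatorname{Im}\Psi=U\operatorname{Im}\zeta\,\Big(|\varphi_+|^2+|\varphi_-|^2+\tfrac23\operatorname{Re}(\varphi_+\overline{\varphi_-})\Big),
$$
and $\Psi=-|\zeta|^2(|\varphi_+|^2+|\varphi_-|^2)$ wherever $U=0$.

Hence, the boundary values avoid $(0,\infty)$. By the argument principle, so do the interior values. The open mapping theorem at the origin forces $\Psi\equiv0$, and the two formulas give $\varphi=0$. The second part of Theorem 8 yields

**Proposition 11.** *The entropy conservative Fourier scheme for Burgers' equation with the square entropy converges exponentially to every real analytic solution.*

The usual model problem therefore does not reveal the instability.

## 6 Modal Dissipation

Fix $\varepsilon\in(0,1)$. For large $p$, choose integers $k_p$ with $p^\varepsilon\le k_p\le p/2$ and strengths $\lambda_p\le p^2$ with $\lambda_p/p\to\infty$. On each element, let $\Pi$ be the $M$-orthogonal projection onto the orthogonal complement of the algebraic or trigonometric polynomials of degree at most $p-k_p$. Add the term
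$$
-\lambda_p\,\Pi\,w(u) \tag{22}
$$
to $\dot u$ in (5). It is conservative and dissipates entropy. Damping of high modes is a classical device [26, 27]. Lemma 2 shows that very few modes have to be damped here.

Let $\tilde w=w(u)-W$. The term (22) adds at most
$$
-\lambda_p\|\Pi\tilde w\|_M^2+\lambda_p\|\Pi W\|_M^2
$$
to the right hand side of (9). The last term decays faster than any power of $p$.

Since $\tilde w_i=\eta''(U_i)e_i+O(|e_i|^2)$, the sum in (9) equals
$$
\sum_{i,j}s_is_j\sqrt{\omega_i\omega_j}\;\tilde w_i^T\tilde K(x_i,x_j)\tilde w_j+O(p\|e\|_\infty|y|^2),
$$
with the smooth kernel $\tilde K(x,z)=\Theta(U(x))^{-1}K(x,z)\Theta(U(z))^{-1}$. Approximate $\tilde K$ by a polynomial of degree less than $k_p$ in each variable, using antiperiodic trigonometric polynomials in the Fourier case. Since $k_p\ge p^\varepsilon$, the uniform error is $O(1/p)$. It contributes $O(|y|^2)$ to the sum.

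If $q$ has degree less than $k_p$, the vector $s_iq(x_i)/\sqrt{\omega_i}$ lies in the range of $\Pi$. For Fourier operators, it contains only wave numbers of modulus larger than $p-k_p$. For Lobatto operators, it is a multiple of $\Lambda_pq$. Its discrete scalar product with a polynomial of degree at most $p-k_p$ is an exact integral, which vanishes by orthogonality.

Hence, the polynomial part of the sum depends only on $\Pi\tilde w$ and is at most $Cp\|\Pi\tilde w\|_M^2$. For large $p$, it is absorbed by the dissipation. Thus, for every $k$,
$$
\dot{\mathcal E}\le C\mathcal E+C_kp^{-k}\qquad\text{as long as }\|e\|_\infty\le1/p .
$$
Since $e(0)=0$ and $\|e\|_\infty\le Cp\|e\|_M$, Grönwall's inequality shows that this condition holds on $[0,T]$ for large $p$. This establishes

**Theorem 12.** *Consider any system and fluxes as in Section 2.2, and a smooth solution on $[0,T]$. For large $p$, the Fourier and Lobatto schemes with the dissipation (22) have solutions on $[0,T]$, and $\sup_{t\le T}\|e(t)\|_\infty=O(p^{-k})$ for every $k$.*

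## 7 Summary and Conclusions

An entropy estimate bounds the numerical solution, but it does not control the aliasing of the highest modes as the degree grows. For the Euler equations, this causes divergence from smooth data with the standard entropy conservative fluxes, regardless of the interface dissipation. For density waves, the entropy conservative splitting itself is responsible: the unsplit Fourier scheme reduces to linear advection with constant speed and converges. Volume dissipation on a vanishing fraction of the modes removes the problem.

The results are asymptotic and semidiscrete. The growth rates can be small multiples of $p$, so they do not imply large errors at moderate degrees.

Several questions remain open. For Lobatto operators, divergence has been proven in the maximum norm, which gives only a lower bound of order $1/p$ in the discrete $L^2$ norm. Fluxes that have $\Delta=0$ and do not preserve pressure equilibria are not covered. Neither are generalised SBP operators without boundary nodes, such as those on Gauss nodes in [1].

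## Appendix: Comparison with Earlier Results

**Convergence under mesh refinement.** Theorems 9 and 10 are compatible with [8, 9, 10]. For a fixed stencil, each row of the sum in (9) has a bounded number of entries, so the sum is $O(|y|^2)$. Here, each row has at least $p$ entries, and the theorems show that the resulting factor $p$ is not an artefact of the estimate.

**Local linear stability.** Eigenvalues of frozen Jacobians with positive real part were computed in [12, 13]. Bercik and Zingg [14] pointed out that such eigenvalues need not cause growth when the base flow moves. In [15], they used Floquet analysis to identify growth related to the acoustic energy. The growth proven here takes place on the time scale $1/p$, on which the base flow is nearly frozen, and it is followed in the nonlinear scheme up to order one. Theorem 10 involves only density perturbations. It therefore applies to every modified flux that remains entropy conservative and preserves pressure equilibria.

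**Aliasing in Fourier methods.** Goodman, Hou, and Tadmor [28] showed that aliasing of the highest modes causes an amplification of order $p$ in unsplit linear model problems. Bardos and Tadmor [29] proved convergence of dealiased Fourier methods for smooth solutions of Burgers' equation and the incompressible Euler equations. The schemes considered here satisfy an entropy estimate without dealiasing, and their amplification is exponential in $p$.
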